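\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{The ordered Ramsey number of a typical matching versus a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a perfect matching on $\{1,2,\dots,n\}$. Define $r_<(M,K_3)$ to be the least $N$ such that every red/blue colouring of the pairs from $\{1,2,\dots,N\}$ contains either a blue triangle or a red copy of $M$ with its vertices in the right order. Conlon, Fox, Lee and Sudakov asked how large this number can be and gave a lower bound of $n^{4/3-o(1)}$, whose exponent has not been improved since. We show that $r_<(M,K_3)=n^{3/2+o(1)}$ for almost every $M$. This determines the exponent for a typical matching and raises the lower bound in the original problem. Our upper bound is $O(n^{3/2})$, and it also holds for almost every matching of any fixed interval chromatic number, which proves a conjecture of Rohatgi in a strong form.
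\end{abstract}

\section{Introduction}

Matchings are usually the easiest graphs in Ramsey theory, since their edges can be found one at a time. This changes as soon as we prescribe the order of the vertices. Ordered Ramsey numbers were first studied systematically by Balko, Cibulka, Kr\'al and Kyn\v cl~\cite{BCKK} and by Conlon, Fox, Lee and Sudakov~\cite{CFLS}, and even the case of a matching versus a triangle has turned out to be difficult. In this paper we find the correct exponent for almost every matching. For a survey of the area, see~\cite{Balko}.

\subsection{Ordered matchings and triangles}

We write $[n]$ for $\{1,2,\dots,n\}$. All our matchings are perfect, and logarithms are natural.

\begin{definition}
An \emph{ordered graph} is a graph $G$ with vertex set $[n]$. Given a red/blue colouring of the pairs from $[N]$, a \emph{red copy} of $G$ is a strictly increasing map from $[n]$ to $[N]$ that takes every edge of $G$ to a red pair. We write $r_<(G,K_3)$ for the least $N$ such that every colouring contains a red copy of $G$ or a blue triangle.
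\end{definition}

\begin{problem}[\cite{CFLS}]\label{worst}
How large can $r_<(M,K_3)$ be if $M$ is a matching on $[n]$?
\end{problem}

The following observation gives the easy upper bound. It is also the only fact about triangles that our own upper bound will use.

\begin{proposition}\label{triv}
Let $G$ be an ordered graph on $[n]$. In a colouring with no red copy of $G$ and no blue triangle, every point has fewer than $n$ blue neighbours. Consequently $r_<(G,K_3)\le n^2$.
\end{proposition}

\begin{proof}
The blue neighbours of a point form a red clique, and a red clique of size $n$ contains $G$. If there are $n^2$ points and all blue degrees are less than $n$, then such a clique can be chosen greedily.
\end{proof}

The theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} improves this to $O(n^2/\log n)$, and Conlon, Fox, Lee and Sudakov asked whether a power of $n$ can be saved for matchings. In the other direction, they blew up a random triangle-free graph to obtain matchings with $r_<(M,K_3)=\Omega((n/\log n)^{4/3})$. Chen, Lin and You~\cite{CLY} have recently gained a factor of $\log n$ over this bound.

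\subsection{Typical matchings}

The matchings behind these lower bounds resemble random ones, in that their edges are spread evenly among the pairs of intervals. So it is natural to ask about random matchings directly.

\begin{problem}\label{typical}
How does $r_<(M,K_3)$ grow when $M$ is a random matching on $[n]$?
\end{problem}

Previous work has concentrated on a restricted form of this question. The \emph{interval chromatic number} of an ordered graph is the least number of intervals, none containing an edge, into which its vertex set can be partitioned. For almost every matching of interval chromatic number 2, Rohatgi~\cite{Rohatgi} proved an upper bound of $O(n^{24/13})$. Balko and Poljak~\cite{BP} improved this to $O(n^{7/4})$ and gave a lower bound with exponent $5/4$, which was raised to $4/3$ in~\cite{CLY}. Rohatgi also made the following conjecture.

\begin{conjecture}[\cite{Rohatgi}]\label{Roh}
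For every $\chi\ge2$ there exists $\epsilon>0$ such that almost every matching on $[n]$ of interval chromatic number $\chi$ satisfies $r_<(M,K_3)=O(n^{2-\epsilon})$.
\end{conjecture}

For an unrestricted random matching, these papers leave the exponent anywhere between $4/3$ and $2$.

\subsection{Our main results}

Our main theorem answers Problem~\ref{typical} up to a power of $\log n$. Throughout, $C$ is an absolute constant, and ``almost every'' refers to a proportion that tends to 1 with $n$.

\begin{theorem}\label{main}
Almost every matching $M$ on $[n]$ satisfies
\[\frac{n^{3/2}}{(\log n)^7}\le r_<(M,K_3)\le Cn^{3/2}.\]
\end{theorem}

In particular, the exponent in Problem~\ref{worst} is at least $3/2$. We do not prove an upper bound for \emph{all} matchings, and we shall return to that question in Section~\ref{conc}.

Our second result shows that Conjecture~\ref{Roh} holds with $\epsilon=1/2$ for every $\chi$, and that the exponent $4/3$ can already be beaten when $\chi=4$.

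\begin{theorem}\label{chi}
Let $\chi\ge2$ be fixed.
\begin{enumerate}[(i)]
\item Almost every matching on $[n]$ of interval chromatic number $\chi$ satisfies $r_<(M,K_3)\le Cn^{3/2}$.
\item There exists $c_\chi>0$ such that, for infinitely many $n$, some matching on $[n]$ of interval chromatic number $\chi$ satisfies $r_<(M,K_3)\ge c_\chi n^{3/2-1/(2\chi)}/(\log n)^6$.
\end{enumerate}
\end{theorem}

The same arguments cover the whole range of densities between matchings and cliques.

\begin{theorem}\label{gnp}
Let $1/n\le p\le1$, and let $G$ be the binomial random graph on $[n]$ with edge probability $p$. With probability tending to 1,
\[\frac{n^2\sqrt p}{(\log n)^7}\le r_<(G,K_3)\le Cn^2\sqrt p.\]
\end{theorem}

The upper bounds are proved in Section~\ref{upper}, by a strategy resembling one in the work of Gowers and Long on 2-increasing sequences~\cite{GL}. They divide each coordinate into intervals and split the resulting quotient into two parts. The cells of the first part come in collections that compete for a common resource, so they can be estimated together more efficiently than one by one. The second part is a sparse instance of the original problem, and the argument is completed by an induction over scales. For us the common resource is the blue degree of an interval, and the sparse part is passed on to the next scale.

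At a single scale, our argument is close in spirit to one of Geneson~\cite{Geneson}, who used the local lemma and cell occupancies to bound the F\"uredi--Hajnal limit of a random permutation. A single scale is enough for the exponent in the upper bound. The induction is what removes the logarithmic factor.

The lower bounds are proved in Section~\ref{lower}, and there the use of many scales changes the exponent. Instead of blowing up one Ramsey graph, we construct a triangle-free graph whose quotients are Ramsey graphs at every dyadic scale simultaneously. The use of random pairs of dyadic intervals comes from Fox's work on Stanley--Wilf limits~\cite{Fox}. The new difficulty is to remove the triangles that mix different scales.

\section{An upper bound for typical matchings}\label{upper}

Here is an informal account of what happens at one scale. Cut $[n]$ into $\ell$ intervals that contain no edges, which we call blocks, and cut $[N]$ into $\ell$ equal intervals. Place each block on a random run of consecutive points in its own interval. The probability that an edge becomes blue is then at most a constant times the blue density between the two relevant intervals.

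By Proposition~\ref{triv}, the densities involving any one interval add up to at most $n\ell/N$. So if no two blocks are joined by more than $w$ edges, the local lemma gives a red copy once $N$ is a large multiple of $w\ell n$.

For a random matching we would like $\ell$ to be about $\sqrt n$ and $w$ to be constant. Unfortunately, a few pairs of blocks are joined by many edges. We shall protect those edges in advance, by making similar random choices at coarser scales.

\subsection{A consequence of the local lemma}

Consider finitely many events $A$, each determined by a non-empty set $V(A)$ of variables from an independent family. The local lemma~\cite{EL,AS} states that with positive probability none of them occurs, provided there are numbers $x_A\in[0,1)$ such that $\Prob(A)\le x_A\prod(1-x_{A'})$. Here the product is over the other events $A'$ that share a variable with $A$.

Call $x_A=2^{|V(A)|}\Prob(A)$ the \emph{weight} of $A$. If the events involving any given variable have total weight at most $1/2$, then the product is at least $2^{-|V(A)|}$, so the lemma applies.

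The next statement is a weighted relative of Alon's lemma on independent transversals~\cite{Alon}.

\begin{lemma}\label{load}
Let $(\xi_u)$ be finitely many independent random variables, each taking finitely many values. For each pair of distinct indices let $Z_{uv}=Z_{vu}$ be a non-negative function of $\xi_u$ and $\xi_v$. Suppose that $\sum_v\E Z_{uv}\le\Lambda$ for every $u$. Then there is an outcome in which $\sum_vZ_{uv}\le2^{10}\Lambda$ for every $u$.
\end{lemma}

\begin{proof}
The case $\Lambda=0$ is trivial, so we may rescale and assume that $\Lambda=1/64$. By Markov's inequality, with probability at least $1/2$ the variable $\xi_u$ takes a value $a$ such that $\sum_v\E(Z_{uv}\mid\xi_u=a)\le2\Lambda$. Condition every variable on taking such a value. The variables are still independent, and now
\begin{equation}\label{pruned}
\sum_v\E(Z_{uv}\mid\xi_u=a)\le1/16
\end{equation}
for every $u$ and every possible $a$.

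For $i\ge1$, say that $uv$ has \emph{class $i$} if $2^{-i}<Z_{uv}\le2^{1-i}$. Let $\mu_i(u,a)$ be the expected number of $v$ for which $uv$ has class $i$, given that $\xi_u=a$. By \eqref{pruned} we have $\sum_i2^{-i}\mu_i(u,a)\le1/16$. Set
\[r_i(u,a)=\lceil11\mu_i(u,a)\rceil+2i+2.\]
We shall avoid two kinds of events. Those of the first kind are the events $Z_{uv}>1$. For the second kind, given $u,a,i$ and a set $S$ of $r_i(u,a)+1$ indices other than $u$, we take the event that $\xi_u=a$ and $uv$ has class $i$ for every $v\in S$. We call $u$ its \emph{centre} and the elements of $S$ its \emph{leaves}.

The events of the first kind that involve a given variable have total weight at most $4/16$.

For the second kind, write $\mu=\mu_i(u,a)$ and $r=r_i(u,a)$. Given that $\xi_u=a$, the classes of the pairs $uv$ are independent. So the expected number of $k$-sets of indices $v$ that all give class $i$ is at most $\mu^k/k!$. Moreover, for $k\ge r$ we have
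\[2^k\mu^k/k!\le(2e\mu/k)^k\le2^{-k}.\]
Each event involves $r+2$ variables, and $r\ge2i+2$. It follows that the events with a given centre have total weight at most $\sum_i2^{-2i-2}=1/12$. Those with a given leaf $v$ have total weight at most
\[\sum_i\sum_{u,a}\Prob(\xi_u=a,\ uv\text{ has class }i)\cdot4\cdot2^{-r_i(u,a)}
\le\sum_i4^{-i}\,\E\mu_i(v,\xi_v)\le\frac1{16}.\]

Since $1/4+1/12+1/16<1/2$, some outcome avoids all the events. In that outcome,
\[\sum_vZ_{uv}\le\sum_i2^{1-i}\big(11\mu_i(u,\xi_u)+2i+3\big)\le\frac{22}{16}+14<16=2^{10}\Lambda\]
for every $u$.
\end{proof}

\subsection{The induction over scales}

We now say exactly what we need from the quotients of $G$. For the rest of this section let $b=2^{16}$. We make no attempt to optimize constants.

\begin{definition}\label{hier}
Let $G$ be an ordered graph on $[n]$ and let $1\le g\le n$. A \emph{$g$-hierarchy} for $G$ consists of partitions $\cP_1,\dots,\cP_J$ of $[n]$ into intervals, called \emph{blocks}, each partition refining the next, and sets of edges
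\[E(G)=E_1\supseteq E_2\supseteq\dots\supseteq E_{J+1}=\emptyset,\]
such that the following hold for $1\le j\le J$.
\begin{enumerate}[(i)]
\item $\cP_j$ has at most $40n/(gb^{j-1})$ blocks.
\item A block of $\cP_1$ has at most $g$ vertices, and for $j\ge2$ a block of $\cP_j$ consists of at most $2b$ blocks of $\cP_{j-1}$.
\item No edge of $E_j$ has both its ends in one block of $\cP_j$.
\item Any two blocks of $\cP_j$ are joined by at most $4^{j+2}$ edges of $E_j\setminus E_{j+1}$.
\end{enumerate}
\end{definition}

Thus $E_j\setminus E_{j+1}$ is the part of the graph that we deal with at scale $j$, and $E_{j+1}$ is the part that we pass on.

\begin{lemma}\label{embed}
If $G$ has a $g$-hierarchy, then $r_<(G,K_3)\le2^{26}n^2/g$.
\end{lemma}

\begin{proof}
Let $s=2^{19}n$ and $s_j=s(b/2)^{j-1}$, and let $N=n+\sum_js_j|\cP_j|$. By (i),
\[N\le n+80sn/g\le2^{26}n^2/g.\]
By Proposition~\ref{triv}, it is enough to find a red copy of $G$ in any colouring of the pairs from $[N]$ in which all blue degrees are less than $n$.

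Number the blocks of each $\cP_j$ from left to right, starting at 1, and let $u_j(x)$ be the number of the block containing $x$. For each block $u$ of $\cP_j$, let $\xi_{j,u}$ be uniform on $\{0,1,\dots,s_j-1\}$, with all these variables independent. We say that $\xi_{j,u}$ has \emph{level} $j$. Define
\[\phi(x)=x+\sum_{j=1}^J\big(s_j(u_j(x)-1)+\xi_{j,u_j(x)}\big).\]
Every summand is non-decreasing in $x$, so $\phi$ is always a strictly increasing map into $[N]$.

We shall fix the variables one level at a time, starting with level $J$. Let $\cP_0$ be the partition into singletons and let $E_0=E_1$. Suppose that $0\le j\le J$ and that the levels above $j$ have been fixed. Write $p_j(e)$ for the conditional probability that $\phi(e)$ is blue, and put
\[\Lambda_j=\max_{u\in\cP_j}\ \sum_{e\in E_j,\ e\cap u\ne\emptyset}p_j(e).\]

First we bound the contribution of $E_j\setminus E_{j+1}$ when $j\ge1$. For $u\in\cP_j$, let $I_u$ be the smallest interval that contains all the positions still possible for the vertices of $u$. Different blocks depend on disjoint sets of unfixed variables, and $\phi$ is always increasing, so the intervals $I_u$ are disjoint. The summands of level greater than $j$ are constant on $u$, so (ii) gives
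\[|I_u|\le g(2b)^{j-1}+\sum_{i=1}^js_i(2b)^{j-i}\le3s(2b)^{j-1}.\]

Let $\beta(u,v)$ be the number of blue pairs between $I_u$ and $I_v$. By (iii), an edge $e\in E_j$ joins two distinct blocks $u$ and $v$. If we condition on the levels below $j$ as well, then the images of its ends are independent, and each is uniform on a set of size $s_j$. Therefore $p_j(e)\le\beta(u,v)/s_j^2$.

Now we use the fact that the pairs $(u,v)$ with a given $u$ share the blue degree of $I_u$: that is, $\sum_v\beta(u,v)\le n|I_u|$. Together with (iv), this shows that the contribution of $E_j\setminus E_{j+1}$ to the sum at any block is at most
\[\frac{4^{j+2}\,n\cdot3s(2b)^{j-1}}{s_j^2}=\frac{192n}{s}\,2^{-11(j-1)}.\]
Call this quantity $\alpha_j$, and set $\alpha_0=0$. Since $E_{J+1}$ is empty, $\Lambda_J\le\alpha_J$.

Next we choose the variables of level $j$, where $j\ge1$. For distinct blocks $u,v\in\cP_j$, let $Z_{uv}$ be the sum of $p_{j-1}(e)$ over the edges $e\in E_j$ that join them. This is a function of $\xi_{j,u}$ and $\xi_{j,v}$. The average of $p_{j-1}(e)$ over the variables of level $j$ is $p_j(e)$, so $\sum_v\E Z_{uv}\le\Lambda_j$ for every $u$. By Lemma~\ref{load}, we can fix these variables so that $\sum_vZ_{uv}\le2^{10}\Lambda_j$ for every $u$. Each block of $\cP_{j-1}$ lies in a block of $\cP_j$, so
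\[\Lambda_{j-1}\le\alpha_{j-1}+2^{10}\Lambda_j.\]

When all the levels have been fixed, we have
\[\Lambda_0\le\sum_{j=1}^J2^{10j}\alpha_j\le\frac{384\cdot2^{10}n}{s}<1.\]
But every $p_0(e)$ is 0 or 1, so $\phi$ is a red copy of $G$.
\end{proof}

\subsection{Finding a hierarchy}

Say that a random ordered graph $G$ is \emph{$p$-spread} if $\Prob(F\subseteq E(G))\le p^{|F|}$ for every set $F$ of pairs.

\begin{lemma}\label{spread}
Let $n$ be sufficiently large, let $1/n\le p\le1$ and let $g=\lfloor p^{-1/2}\rfloor$. A $p$-spread random graph on $[n]$ has a $g$-hierarchy with probability at least $1-\exp(-\log^2n)$.
\end{lemma}

\begin{proof}
Let $J$ be minimal such that $2^J\ge\log^2n$. Let $\cQ_j$ be the partition of $[n]$ into consecutive intervals of length $gb^{j-1}$, the last of which may be shorter, and let $m_j=|\cQ_j|$. Since $g\le\sqrt n$ and $b^J=(\log n)^{O(1)}$, for $j\le J$ we have
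\[n^{1/3}\le m_j\le2n/(gb^{j-1}).\]
A \emph{$j$-cell} is the set of all pairs with one end in each of two given intervals of $\cQ_j$. If the two intervals are equal, we call the cell \emph{diagonal}. A 1-cell contains at most $g^2$ pairs, and a $(j+1)$-cell is a disjoint union of at most $b^2$ $j$-cells.

Let $E_1=E(G)$. Let $E_{j+1}$ consist of those edges of $E_j$ whose $j$-cell contains more than $4^{j+2}$ edges of $E_j$. We must show that this process dies out.

Call a set $F$ of pairs \emph{$j$-stable} if, for every $i<j$, every $i$-cell contains either no element of $F$ or more than $4^{i+2}$ of them. In passing from $E_j$ to $E_{j+1}$ we keep or discard whole $j$-cells, so by induction $E_j$ is $j$-stable.

Let $t_j=\exp(1+2^{1-j})$. We claim that for every $j$-cell $R$,
\begin{equation}\label{stable}
\sum_{F\subseteq R,\ F\text{ $j$-stable}}(t_jp)^{|F|}\le e^8.
\end{equation}
When $j=1$ the sum is at most $(1+e^2p)^{g^2}\le e^8$. Suppose that the claim holds for $j$. A non-empty $(j+1)$-stable subset of a $j$-cell $R$ is $j$-stable and has more than $4^{j+2}$ elements. Since $t_{j+1}/t_j=\exp(-2^{-j})$, it follows that
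\begin{equation}\label{rare}
\sum_{\emptyset\ne F\subseteq R,\ F\text{ $(j+1)$-stable}}(t_{j+1}p)^{|F|}\le\exp(8-2^{j+4})\le e^{-24}.
\end{equation}
A $(j+1)$-stable set meets each $j$-cell in a $(j+1)$-stable set. Hence the sum in \eqref{stable} for a $(j+1)$-cell is at most $(1+e^{-24})^{b^2}\le e$, and the claim is proved.

By \eqref{rare} and the spread condition, the probability that $E_{J+1}\ne\emptyset$ is at most $n^2\exp(8-16\log^2n)$. Next, let $X_j$ be the number of edges of $E_j$ in diagonal $j$-cells. Summing over the possibilities for this set of edges, and using \eqref{stable} and the fact that $t_j\ge e$, we find that $\E e^{X_j}\le e^{8m_j}$. Therefore $\Prob(X_j>9m_j)\le e^{-m_j}$. So with the required probability, $E_{J+1}=\emptyset$ and $X_j\le9m_j$ for every $j\le J$.

Assuming this, we construct refinements $\cP_j$ of the $\cQ_j$ in turn, starting from the partition $\cP_0$ into singletons. The ends of each of the $X_j$ diagonal edges lie in different blocks of $\cP_{j-1}$, so we can separate them by cutting an interval of $\cQ_j$ at a boundary of $\cP_{j-1}$. After doing this for every such edge, we have at most $10m_j$ intervals. If $j=1$, these form $\cP_1$. If $j\ge2$, we cut each of them into as few pieces as possible, each made of at most $2b$ blocks of $\cP_{j-1}$. Since $m_{j-1}\le bm_j$, induction gives
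\[|\cP_j|\le10m_j+|\cP_{j-1}|/(2b)\le20m_j.\]
This proves (i), while (ii) and (iii) hold by construction. Finally, (iv) holds because the pairs joining two blocks of $\cP_j$ all lie in a single $j$-cell.
\end{proof}

\subsection{Proofs of the upper bounds}

The binomial random graph is $p$-spread, so Lemmas~\ref{embed} and~\ref{spread} give the upper bound in Theorem~\ref{gnp}. For matchings we use a standard switching argument.

\begin{lemma}\label{switch}
Let $H$ be a complete multipartite graph on $[n]$ that has a perfect matching. Then a uniformly random perfect matching of $H$ is $(6/n)$-spread.
\end{lemma}

\begin{proof}
Let $m=n/2$, and consider a matching that contains the edge $xy$. If $zw$ is another of its edges, then at least one of $\{xz,yw\}$ and $\{xw,yz\}$ consists of edges of $H$. Indeed, the first can fail only if $z$ is in the class of $x$ or $w$ is in the class of $y$, and in either case the second works. This gives $m-1$ matchings that do not contain $xy$, and the original matching can be recovered from any of them. So $xy$ is present with probability at most $1/m$.

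If we condition on an edge being present, then the rest is a uniformly random perfect matching of a smaller complete multipartite graph. Hence any $k\le m$ given edges are all present with probability at most
\[\frac1{m(m-1)\cdots(m-k+1)}\le(m!)^{-k/m}\le(e/m)^k.\qedhere\]
\end{proof}

Taking $H$ to be the complete graph, we obtain the upper bound in Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{chi}(i)]
Let $\mathcal M$ be the set of matchings of interval chromatic number at most $\chi$. It is a union of at most $n^\chi$ families to which Lemma~\ref{switch} applies, one for each suitable partition of $[n]$ into intervals. So the bound fails for a proportion at most $n^\chi\exp(-\log^2n)$ of $\mathcal M$. It remains to check that a proportion at least $n^{-O(\chi)}$ of $\mathcal M$ has interval chromatic number exactly $\chi$.

By choosing the intervals greedily, one sees that the interval chromatic number of a matching is one more than the largest number of edges that span pairwise disjoint intervals. So if we move the two ends of an edge to the first two positions, keeping the other vertices in order, then it increases by 0 or 1. After $\chi-1$ different edges have been moved it is at least $\chi$, so at some stage it equals $\chi$. Each move can be undone in at most $n^2$ ways, so the proportion in question is at least $1/(\chi n^{2\chi})$.
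\end{proof}

\section{A lower bound for typical matchings}\label{lower}

A random matching behaves like a clique whose vertices are roughly $\sqrt n$ intervals. But a copy of the matching is free to squeeze these intervals or to stretch them, and a blow-up of a single graph sees the clique at only one scale. We shall arrange to see it at every scale.

\subsection{A Ramsey graph at every scale}

Let $B=2^h$. A \emph{dyadic interval of level $j$} is one of the $B/2^j$ consecutive intervals of length $2^j$ that partition $[B]$. Any two dyadic intervals are nested or disjoint.

\begin{proposition}\label{host}
Let $\tau$ be a sufficiently large integer and let $B=2^h\le10^{-6}\tau^2/\log^4\tau$. There is a triangle-free graph $\Gamma$ on $[B]$ with the following property. Whenever $\cX$ and $\cY$ are disjoint families of $\tau$ dyadic intervals each, all of the same level, some $I\in\cX$ is completely joined to some $J\in\cY$.
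\end{proposition}

We shall join pairs of dyadic intervals at random and then destroy the triangles, as Erd\H os did for pairs of points~\cite{Erdos}. A pair of long intervals will lie in a great many triangles, so it is important that each triangle is charged only to its \emph{shortest} pair. It is convenient to make the deletions online, a device used by Conlon, Fox, Grinshpun and He~\cite{CFGH}.

\begin{proof}
We may assume that $B\ge2\tau$. Let $T$ be the largest power of 2 such that $B/T\ge2\tau$, and call the dyadic intervals of length $T$ \emph{top intervals}. Only intervals of length at most $T$ can belong to $\cX$ and $\cY$. There are at most $h\le3\log\tau$ levels of such intervals, and $T\le\tau/2$.

Call a pair of dyadic intervals \emph{eligible} if they have the same level and are contained in different top intervals. For any $\cX$ and $\cY$ as in the statement, at least $\tau(\tau-T)\ge\tau^2/2$ of the pairs between them are eligible.

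\medskip
\noindent\textbf{The construction.} Examine the eligible pairs one at a time, in a fixed order in which the level never increases, and \emph{select} each one independently with probability
\[q=24\log\tau/\tau.\]
Say that $\{I,J\}$ is \emph{closed} at a given moment if there are already selected pairs $\{I',Z\}$ and $\{J',Z'\}$ with
\[I\subseteq I',\qquad J\subseteq J',\qquad Z\cap Z'\ne\emptyset.\]
Otherwise it is \emph{open}. We \emph{keep} a selected pair if it was open when it was examined. Let $\Gamma$ be the union of the complete bipartite graphs given by the kept pairs, and define $\Gamma_0$ in the same way from all the selected pairs.

Suppose that $xyz$ is a triangle in $\Gamma$. Its vertices lie in three different top intervals, so its edges come from three different kept pairs. Let $\{I,J\}$ be the last of these to be examined, with $x\in I$ and $y\in J$, say. The other two have level at least as high, so their intervals around $x$ and $y$ contain $I$ and $J$. Their remaining intervals both contain $z$. Thus $\{I,J\}$ was closed, which is a contradiction. So $\Gamma$ is triangle-free.

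\medskip
\noindent\textbf{Two properties of the selected pairs.} If $X$ is binomial with mean at most $\mu$, then $\E e^X\le e^{2\mu}$, so
\begin{equation}\label{tail}
\Prob(X\ge2\mu+t)\le e^{-t}.
\end{equation}
For $2^i\le T$ we have $qB/2^i\ge48\log\tau$. So with probability $1-o(1)$, every interval of every such level $i$ lies in at most $3qB/2^i$ selected pairs. In that case
\begin{equation}\label{degree}
\Gamma_0\text{ has maximum degree at most }\Delta=3qBh.
\end{equation}

If $S$ and $S'$ are sets of intervals of the same level, let $e(S,S')$ be the number of ordered pairs $(I,Z)\in S\times S'$ for which $\{I,Z\}$ is selected. This is at most twice a binomial variable with mean at most $q|S||S'|$. At a given level there are at most $\tau^{2(a+a')}$ choices with $|S|=a$ and $|S'|=a'$. Applying \eqref{tail} with $t=4(a+a')\log\tau$ and summing, we find that with probability $1-o(1)$,
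\begin{equation}\label{disc}
e(S,S')\le4q|S||S'|+8(|S|+|S'|)\log\tau\quad\text{for all }S,S'.
\end{equation}

Let $x$ and $y$ be non-negative integer-valued functions on the intervals of one level. Summing \eqref{disc} over the sets $S=\{x\ge a\}$ and $S'=\{y\ge a'\}$, for $1\le a\le\|x\|_\infty$ and $1\le a'\le\|y\|_\infty$, gives
\begin{equation}\label{weighted}
\sum_{(I,Z)\text{ selected}}x(I)y(Z)\le4q\|x\|_1\|y\|_1+8\big(\|x\|_1\|y\|_\infty+\|x\|_\infty\|y\|_1\big)\log\tau.
\end{equation}

\medskip
\noindent\textbf{Few pairs are ever closed.} Assume \eqref{degree} and \eqref{disc}, and fix $\cX$ and $\cY$, of level $j$. Suppose that $I\in\cX$ and $J\in\cY$, and that $\{I,J\}$ is closed at the end of the process by $\{I',Z\}$ and $\{J',Z'\}$. The intervals $Z$ and $Z'$ are nested. Let us count the pairs $(I,J)$ for which $Z\subseteq Z'$ and $Z$ has a given level $i\ge j$.

For intervals $I'$ and $Z$ of level $i$, let $x(I')$ be the number of members of $\cX$ contained in $I'$, and let $y(Z)$ be the number of members of $\cY$ that are completely joined to $Z$ in $\Gamma_0$. The number we want is at most the left-hand side of \eqref{weighted}. Clearly $\|x\|_1=\tau$ and $\|x\|_\infty\le2^i$. Applying \eqref{degree} to a point of $Z$ gives $\|y\|_\infty\le\Delta$, and applying it to a point of each member of $\cY$ gives $\|y\|_1\le\tau\Delta/2^i$.

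The two factors of $2^i$ cancel in $\|x\|_\infty\|y\|_1$, which is why the scales do not interfere with one another. We obtain a bound of
\[4q\tau^2\Delta+16\tau\Delta\log\tau=112\tau\Delta\log\tau.\]
The case $Z'\subseteq Z$ is symmetric. Summing over $i$, we find that the number of pairs between $\cX$ and $\cY$ that are ever closed is at most
\[224h\tau\Delta\log\tau=16128\,h^2B\log^2\tau\le\tau^2/4.\]
A closed pair stays closed. Therefore at least $\tau^2/4$ eligible pairs between $\cX$ and $\cY$ are open when they are examined.

\medskip
\noindent\textbf{Some open pair is selected.} We now stop assuming \eqref{degree} and \eqref{disc}. Fix $\cX$ and $\cY$, and consider the event that at least $\tau^2/4$ eligible pairs between them are open when examined, and that none of these is selected. Whether a pair is open depends only on earlier choices, so this event has probability at most
\[(1-q)^{\tau^2/4}\le\tau^{-6\tau}.\]
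There are at most $(2B)^{2\tau}\le\tau^{4\tau}$ choices of $\cX$ and $\cY$. So with probability $1-o(1)$, none of these events occurs and both \eqref{degree} and \eqref{disc} hold. In that case there is a kept pair between every $\cX$ and $\cY$.
\end{proof}

\subsection{Proofs of the lower bounds}

Given $g$, define $\pi:[gB]\to[B]$ by $\pi(x)=\lceil x/g\rceil$. The \emph{$g$-fold blow-up} of $\Gamma$ joins $x$ to $y$ whenever $\pi(x)\pi(y)$ is an edge of $\Gamma$. It is triangle-free if $\Gamma$ is. The next observation is essentially that of Fox~\cite{Fox}.

\begin{lemma}\label{distinct}
Let $B$ be a power of 2, and let $X_1,\dots,X_L$ be subsets of $[gB]$ of size at least $g$, each lying entirely to the left of the next. Let $D_u$ be the smallest dyadic interval that contains $\pi(X_u)$. Then $D_1,\dots,D_L$ are distinct.
\end{lemma}

\begin{proof}
If $D_u$ is a single point, then $X_u$ is the whole of $\pi^{-1}(D_u)$. Otherwise $X_u$ meets both halves of $\pi^{-1}(D_u)$, and at most one of the sets can do that.
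\end{proof}

\begin{proposition}\label{clique}
There is an absolute constant $c>0$ such that the following holds for all sufficiently large $L$. Suppose that an ordered graph $G$ has $L$ disjoint intervals of $g$ vertices each, any two of which are joined by an edge. Then $r_<(G,K_3)\ge cgL^2/\log^6L$.
\end{proposition}

\begin{proof}
Let $\tau=\lfloor L/(8\log L)\rfloor$, and apply Proposition~\ref{host} with $B=2^h$ as large as possible. Then $B\ge cL^2/\log^6L$ for a suitable $c$, and $2\tau(h+1)\le L$. Colour the edges of the $g$-fold blow-up of $\Gamma$ blue, and all other pairs from $[gB]$ red.

Take any strictly increasing map from the vertices of $G$ to $[gB]$, and apply Lemma~\ref{distinct} to the images of the $L$ intervals. There are $h+1$ levels, so $2\tau$ of the $D_u$ have the same level. Two of these are completely joined in $\Gamma$, and the edge of $G$ between the corresponding intervals is mapped to a blue pair. So the colouring contains neither a red copy of $G$ nor a blue triangle.
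\end{proof}

Now let $M$ be a uniformly random matching, and let $X$ and $Y$ be disjoint sets of size $g=\lceil2\sqrt{n\log n}\rceil$. Reveal the partners of the vertices of $X$ one at a time. This takes at least $g/2$ steps, and until $Y$ has been hit, each step hits it with probability at least $g/n$. So the probability that no edge joins $X$ to $Y$ is at most $\exp(-g^2/(2n))\le n^{-2}$.

It follows that for almost every $M$ we can apply Proposition~\ref{clique} with $L=\lfloor n/g\rfloor$. This gives a lower bound of order $n^{3/2}/(\log n)^{13/2}$ and completes the proof of Theorem~\ref{main}.

For Theorem~\ref{gnp} we take $g=\lceil2\sqrt{p^{-1}\log n}\rceil$ instead. Two given intervals fail to be joined with probability at most $n^{-4}$, and we obtain a lower bound of order $n^2\sqrt p/(\log n)^{13/2}$.

There are also explicit examples. Divide $[n]$ into $L$ intervals of length $L-1$, and take any matching with exactly one edge between each pair of them. These intervals form an $(L-1)$-hierarchy with $J=1$. So Lemma~\ref{embed} and Proposition~\ref{clique} place the ordered Ramsey number between constant multiples of $n^{3/2}/\log^6n$ and $n^{3/2}$.

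\subsection{Bounded interval chromatic number}

If the matching has only $\chi$ parts, then a copy of it may put each part at a different level. However, two of those levels must be fairly close.

\begin{proof}[Proof of Theorem~\ref{chi}(ii)]
Let $t$ be a large integer, and set
\[\tau=2^{(\chi-1)t},\qquad L=2\chi t\cdot2^{t+1}\tau,\qquad g=(\chi-1)L,\qquad n=\chi Lg.\]
Divide $[n]$ into $\chi$ consecutive parts, each made of $L$ intervals of length $g$. Let $M$ have exactly one edge between any two intervals in different parts. The edges joining the last interval of each part to the first interval of the next have disjoint spans, so the interval chromatic number is exactly $\chi$.

Take $\Gamma$ from Proposition~\ref{host}, with $B$ as large as possible. Let $\Gamma'$ be its $2^t$-fold blow-up, and let the blue graph be the $g$-fold blow-up of $\Gamma'$. Note that $\Gamma'$ has the property in Proposition~\ref{host} at every level that is at least $t$.

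Given a strictly increasing map from $[n]$ to $[g2^tB]$, apply Lemma~\ref{distinct} with $2^tB$ in place of $B$. There are at most $2\chi t$ levels, so for each $i$ the $i$th part gives $2^{t+1}\tau$ distinct dyadic intervals of some level $j_i$. These fit inside $[2^tB]$ and $B\le\tau^2$, so $0\le j_i\le(\chi-1)t$. Hence there are distinct $i$ and $i'$ with $j_i\le j_{i'}\le j_i+t$.

For these two parts, replace each of the chosen dyadic intervals by the one of level $j_i+t$ that contains it. At least $2\tau$ distinct intervals remain for each part, so we can choose two disjoint families of size $\tau$, one from each. A member of one is completely joined in $\Gamma'$ to a member of the other, so some edge of $M$ is blue. Therefore
\[r_<(M,K_3)>g2^tB=\Omega_\chi\big(L^{3-1/\chi}/t^6\big).\]
Since $L=\Theta_\chi(\sqrt n)$ and $t=O(\log n)$, the result follows.
\end{proof}

\section{Conclusions and future directions}\label{conc}

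The main question left open is whether any matching is substantially harder to find than a random one. We suspect not.

\begin{conjecture}
Every matching $M$ on $[n]$ satisfies $r_<(M,K_3)\le n^{3/2+o(1)}$.
\end{conjecture}

By Theorem~\ref{main}, this would determine the exponent in Problem~\ref{worst}. Some encouragement comes from the recent result that the largest and the typical Stanley--Wilf limits have the same exponent~\cite{SW}. Our argument does not prove the conjecture, because it needs the edges to spread out over many cells. For example, the nested matching, which joins $i$ to $n+1-i$, has a $g$-hierarchy only when $g$ is bounded. That matching is easy for other reasons, but we do not know how to treat all the mixtures of structured and random behaviour that can occur across the scales.

A second gap concerns small interval chromatic numbers. Balko and Poljak~\cite{BP} asked for the typical growth rate when $\chi=2$, and the exponent is now known to lie between $4/3$ and $3/2$. The obvious way to adapt Proposition~\ref{host} would be to join dyadic intervals of different lengths. But then three pairs can form a triangle in which each has the shorter interval at one corner and the longer interval at another. None of the three is the shortest pair, so we no longer have a good way to charge the triangle. We do not know whether this is merely a defect of the construction.

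\begin{question}
Is $r_<(M,K_3)=n^{3/2+o(1)}$ for almost every matching $M$ on $[n]$ of interval chromatic number 2?
\end{question}

\end{document}
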